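# A short proof of Brooker's theorem on the Szlenk index of direct sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brooker determined the Szlenk index of a $c_0$- or $\ell_p$-direct sum of operators in terms of the $\varepsilon$-Szlenk indices of the summands. We give a short, self-contained proof of the full theorem. We define one ordinal-valued function by minimising an explicit cost, and check in two steps that it bounds the Szlenk index of the sum. The proof uses no trees and no reduction to finite sums.

## 1. Introduction

Banach spaces may be real or complex. For a weak\*-compact set $K\subseteq X^*$ and $\varepsilon>0$, put
$$s_\varepsilon K=\{x\in K:\ \operatorname{diam}(K\cap V)>\varepsilon\text{ for every weak}^*\text{-open }V\ni x\}.$$
Let $s^0_\varepsilon K=K$ and $s_\varepsilon^{\xi+1}K=s_\varepsilon(s_\varepsilon^\xi K)$, and take intersections at limit ordinals. Let $\mathrm{Sz}_\varepsilon(K)$ be the least $\xi$ with $s_\varepsilon^\xi K=\emptyset$, or $\infty$ if there is none. The *Szlenk index* of $K$ is $\mathrm{Sz}(K)=\sup_{\varepsilon>0}\mathrm{Sz}_\varepsilon(K)$.

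The sets $s_\varepsilon^\xi K$ are weak\*-compact, increase with $K$, and satisfy
$$s^\xi_{t\varepsilon}(tK+u)=t\,s^\xi_\varepsilon K+u\qquad(t>0,\ u\in X^*).\tag{1}$$

For an operator $T:X\to Y$, the indices $\mathrm{Sz}_\varepsilon(T)$ and $\mathrm{Sz}(T)$ are those of $T^*B_{Y^*}$. The Asplund operators are exactly those with $\mathrm{Sz}(T)<\infty$ [2, Proposition 2.10].

Throughout, $\Lambda$ is a nonempty set, and either $p=0$ and $q=1$, or $1<p<\infty$ and $1/p+1/q=1$. We write $(\bigoplus_{\lambda\in\Lambda}X_\lambda)_p$ for the $\ell_p$-sum, or for the $c_0$-sum if $p=0$. Its dual is $(\bigoplus_{\lambda\in\Lambda}X_\lambda^*)_q$.

**Theorem 1** (Brooker [1, Theorem 2.10]). *Let $T_\lambda:X_\lambda\to Y_\lambda$, $\lambda\in\Lambda$, be a uniformly bounded family of Asplund operators, and let $T=(\bigoplus_\lambda T_\lambda)_p$. For every ordinal $\alpha>0$ the following are equivalent:*

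*(i) $\mathrm{Sz}(T)\le\omega^\alpha$;*

*(ii) $\sup_\lambda \mathrm{Sz}_\varepsilon(T_\lambda)<\omega^\alpha$ for every $\varepsilon>0$.*

*Consequently, if $T$ is not compact, then*
$$\mathrm{Sz}(T)=\min\{\omega^\alpha:\ \sup\nolimits_\lambda \mathrm{Sz}_\varepsilon(T_\lambda)<\omega^\alpha\text{ for every }\varepsilon>0\}.\tag{2}$$

### Previous proofs

The difficult implication is (ii)$\Rightarrow$(i). I know of two proofs in the literature.

Brooker first proves an estimate for finite sums that is independent of the number of summands [1, Lemma 2.5]. This takes five further lemmas and almost half of his paper. They treat derived sets of finite unions and products, by a double induction and two discretisations. Two more lemmas then pass from finite to infinite sums.

Causey [5, Theorem 1.6] gave a second proof, using upper estimates for convex combinations along weakly null trees. It is part of a theory of ideal seminorms that also yields finer, power-type information. That theory rests on the tree description of the Szlenk index from [3] and on stabilisation lemmas for trees.

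One can also approach the problem through Causey's computation of the Szlenk index of weak\*-closed convex hulls [4, Theorem 1.1], but this moves the difficulty into that theorem.

### What is new

The contribution of this note is a direct proof of the following estimate, from which (ii)$\Rightarrow$(i) is immediate. Put
$$A=\Big\{a\in[0,1]^\Lambda:\ \sum\nolimits_\lambda a_\lambda^q\le1\Big\}.$$

**Theorem 2.** *Let $K_\lambda\subseteq B_{X_\lambda^*}$, $\lambda\in\Lambda$, be nonempty weak\*-compact sets. Let $\delta>0$, let $\beta$ be an ordinal and let $m\ge1$ be an integer. Suppose that $\mathrm{Sz}_\delta(K_\lambda)\le\omega^\beta m$ for every $\lambda$. Then*
$$K=\{(a_\lambda x_\lambda)_\lambda:\ a\in A,\ x_\lambda\in K_\lambda\}\subseteq\Big(\bigoplus\nolimits_\lambda X_\lambda\Big)_p^*$$
*is weak\*-compact, and*
$$\mathrm{Sz}_{12\delta}(K)\le\omega^\beta\lfloor m\delta^{-q}\rfloor+1 .$$

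No convexity is assumed. For absolutely convex sets, Lemmas 2.5 and 2.8 of [1] combine to give a bound of the same kind, with a multiplier of order $m\delta^{-2q}$ in place of $m\delta^{-q}$.

The proof treats all $\Lambda$, $p$ and $\beta$ at once. It uses only compactness and the Cantor normal form. Its one transfinite induction is the routine one in Lemma 3, which does not involve direct sums.

Several ingredients have precedents. Natural sums of ordinals were used for finite products by Odell, Schlumprecht and Zsák [8, Lemma 13], and for related estimates in [3]. Tracking the mass carried by finitely many coordinates goes back to Hájek and Lancien [6, Lemma 3.3] and is used in [1], as are blocks of length $\omega^\beta$ with weights $a_\lambda^q$. Lemma 3(b) is a form of a standard lifting argument; compare [2, Lemma 2.5]. The new idea is the minimisation (4) below, which replaces the analysis of derived sets of products.

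## 2. Rank functions

Let $Z$ be a topological space and $\pi:Z\to X^*$ a map. An ordinal-valued function $\rho$ on $Z$ is an **$\varepsilon$-rank** for $\pi$ if every $z\in Z$ has a neighbourhood $V$ such that, for all $w\in V$,
$$\rho(w)\le\rho(z),\quad\text{with equality only if }\ \|\pi(w)-\pi(z)\|\le\varepsilon .$$

**Lemma 3.** *Let $\eta$ be an ordinal.*

*(a) If $K\subseteq X^*$ is weak\*-compact and $\mathrm{Sz}_\varepsilon(K)\le\eta$, then the inclusion map of $(K,w^*)$ into $X^*$ has an $\varepsilon$-rank with all values less than $\eta$.*

*(b) If $Z$ is compact, and $\pi:Z\to X^*$ is weak\*-continuous and has an $\varepsilon$-rank $\rho$ with all values less than $\eta$, then $\mathrm{Sz}_{2\varepsilon}(\pi(Z))\le\eta$.*

*Proof.* (a) Since limit stages are intersections, for each $x\in K$ there is a largest ordinal $r(x)$ with $x\in s_\varepsilon^{r(x)}K$, and $r(x)<\eta$. Choose a weak\*-open $V\ni x$ with $\operatorname{diam}(V\cap s_\varepsilon^{r(x)}K)\le\varepsilon$. Then $V$ misses $s_\varepsilon^{r(x)+1}K$, so $V\cap K$ is a neighbourhood of the required kind.

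(b) The sets $Z_\xi=\{z:\rho(z)\ge\xi\}$ are closed, and $Z_\eta=\emptyset$. It suffices to show by induction that
$$s_{2\varepsilon}^\xi\pi(Z)\subseteq\pi(Z_\xi).$$
This is clear for $\xi=0$. Suppose $\xi$ is a limit and $u\in s^\xi_{2\varepsilon}\pi(Z)$. The closed sets $\pi^{-1}(u)\cap Z_\zeta$, $\zeta<\xi$, are nonempty and decreasing. By compactness they have a common point, which lies in $Z_\xi$.

For the successor step, let $u\in s_{2\varepsilon}^{\xi+1}\pi(Z)$. Every weak\*-neighbourhood of $u$ meets $\pi(Z_\xi)$ in a set of diameter greater than $2\varepsilon$. So there is a net $(z_i)$ in $Z_\xi$ with $\pi(z_i)\to u$ weak\* and $\|\pi(z_i)-u\|>\varepsilon$. Passing to a subnet, assume $z_i\to z$. Then $\pi(z)=u$, and eventually $\rho(z)>\rho(z_i)\ge\xi$. Hence $u\in\pi(Z_{\xi+1})$. $\square$

## 3. Proof of Theorem 2

Put $\gamma=\omega^\beta$. We use two standard facts about ordinals.

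- Every ordinal below $\gamma\omega$ is uniquely of the form $\gamma k+\sigma$ with $k<\omega$ and $\sigma<\gamma$. These ordinals are ordered lexicographically by $(k,\sigma)$.
- The natural (Hessenberg) sum $\boxplus$ adds Cantor normal forms coefficient by coefficient. It is commutative, associative and strictly increasing in each argument. A finite natural sum of ordinals below $\gamma$ is below $\gamma$.

Give each $K_\lambda$ its weak\* topology and $A$ the topology of pointwise convergence. Define
$$Z=A\times\prod\nolimits_\lambda K_\lambda,\qquad \pi(a,x)=(a_\lambda x_\lambda)_\lambda .$$
The space $Z$ is compact by Tychonoff's theorem. The map $\pi$ is bounded and weak\*-continuous in each coordinate. Since the finitely supported vectors are dense in $(\bigoplus_\lambda X_\lambda)_p$, it is weak\*-continuous. Hence $K=\pi(Z)$ is weak\*-compact.

By Lemma 3(b), it suffices to find a $6\delta$-rank for $\pi$ with all values at most $\gamma\lfloor m\delta^{-q}\rfloor$.

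**The rank.** By Lemma 3(a), each $K_\lambda$ has a $\delta$-rank $r_\lambda$ with values less than $\gamma m$. A *majorant* of $x\in\prod_\lambda K_\lambda$ is a family of ordinals $\xi=(\xi_\lambda)_\lambda$ such that
$$r_\lambda(x_\lambda)\le\xi_\lambda\le\gamma m\ \text{ for all }\lambda,\qquad \xi_\lambda=\gamma m\ \text{ for all but finitely many }\lambda .$$
Write $\xi_\lambda=\gamma k_\lambda+\sigma_\lambda$ with $0\le k_\lambda\le m$ and $\sigma_\lambda<\gamma$. For $a\in A$, define the *cost*
$$c(a,\xi)=\gamma\cdot\Big\lfloor\delta^{-q}\Big(m-\sum_\lambda(m-k_\lambda)a_\lambda^q\Big)\Big\rfloor\;+\;\mathop{\boxplus}_\lambda\sigma_\lambda .\tag{3}$$
Both sums have only finitely many nonzero terms. The integer part is nonnegative, and the natural sum is less than $\gamma$. The quantity in large parentheses is the average of the $k_\lambda$ with weights $a_\lambda^q$, where any missing weight is placed at $m$.

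Set
$$\rho(a,x)=\min\{c(a,\xi):\ \xi\text{ is a majorant of }x\},\tag{4}$$
and call $\xi$ *optimal for $(a,x)$* if it attains this minimum. The constant majorant $\xi_\lambda=\gamma m$ shows that $\rho\le\gamma\lfloor m\delta^{-q}\rfloor$.

**Step 1.** *If $\xi$ is optimal for $(a,x)$ and $D(x,\xi)=\{\lambda:r_\lambda(x_\lambda)<\xi_\lambda\}$, then $\|a1_{D(x,\xi)}\|_q\le\delta$.*

Replacing finitely many $\xi_\lambda$ by $r_\lambda(x_\lambda)$ gives another majorant of $x$, so it cannot lower the cost.

It follows that $r_\lambda(x_\lambda)<\gamma k_\lambda$ for every $\lambda\in D(x,\xi)$. Otherwise, making the replacement at $\lambda$ alone would preserve $k_\lambda$ and lower $\sigma_\lambda$, and so would lower the cost.

Now suppose that a finite set $G\subseteq D(x,\xi)$ has $\sum_{\lambda\in G}a_\lambda^q>\delta^q$. Making the replacement on $G$ lowers $k_\lambda$ by at least $1$ for each $\lambda\in G$. It therefore lowers the integer part in (3) by at least $1$. The new natural sum is still less than $\gamma$, so the cost decreases. This contradiction proves Step 1.

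**Step 2.** *The function $\rho$ is a $6\delta$-rank for $\pi$.*

Fix $(a,x)\in Z$ and an optimal $\xi$ for it. Let $S$ be the finite set $\{\lambda:\xi_\lambda<\gamma m\}$. All $(b,y)$ in some neighbourhood of $(a,x)$ satisfy the following conditions.

- (N1) For each $\lambda\in S$ we have $r_\lambda(y_\lambda)\le r_\lambda(x_\lambda)$, with equality only if $\|y_\lambda-x_\lambda\|\le\delta$.
- (N2) $\|(b-a)1_S\|_q\le\delta$.
- (N3) $c(b,\xi)\le c(a,\xi)$.

For (N3), note that the expression inside the integer part in (3) is continuous in $a$, and that $\lfloor t'\rfloor\le\lfloor t\rfloor$ for all $t'$ near $t$.

Take such a point $(b,y)$. By (N1), $\xi$ is a majorant of $y$. By (N3),
$$\rho(b,y)\le c(b,\xi)\le c(a,\xi)=\rho(a,x).$$

Suppose that $\rho(b,y)=\rho(a,x)$. Then $\xi$ is also optimal for $(b,y)$, so Step 1 applies to both points. Both $D(x,\xi)$ and $D(y,\xi)$ contain $\Lambda\setminus S$. Together with (N2), this gives
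$$\|b-a\|_q\le\|(b-a)1_S\|_q+\|a1_{\Lambda\setminus S}\|_q+\|b1_{\Lambda\setminus S}\|_q\le3\delta .$$
If $\lambda\notin D(y,\xi)$, then $\lambda\in S$ and $\xi_\lambda=r_\lambda(y_\lambda)\le r_\lambda(x_\lambda)\le\xi_\lambda$. Hence $\|y_\lambda-x_\lambda\|\le\delta$ by (N1). For all other $\lambda$ we have $\|y_\lambda-x_\lambda\|\le2$. Therefore
$$
\begin{aligned}
\|\pi(b,y)-\pi(a,x)\|
&\le\big\|\big(b_\lambda(y_\lambda-x_\lambda)\big)_\lambda\big\|+\big\|\big((b_\lambda-a_\lambda)x_\lambda\big)_\lambda\big\|\\
&\le\delta\|b\|_q+2\|b1_{D(y,\xi)}\|_q+\|b-a\|_q\\
&\le6\delta .
\end{aligned}
$$
This proves Step 2, and with it Theorem 2. $\square$

## 4. Proof of Theorem 1

By (1), we may rescale and assume that $\|T_\lambda\|\le1$ for all $\lambda$. Put $K_\lambda=T_\lambda^*B_{Y_\lambda^*}$ and $Y=(\bigoplus_\lambda Y_\lambda)_p$. The elements of $B_{Y^*}$ are exactly the families $(a_\lambda f_\lambda)_\lambda$ with $a\in A$ and $f_\lambda\in B_{Y_\lambda^*}$. So $T^*B_{Y^*}$ is the set $K$ of Theorem 2.

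**(ii)$\Rightarrow$(i).** Let $\delta>0$. By (ii) and the Cantor normal form, there are $\beta<\alpha$ and an integer $m\ge1$ with $\sup_\lambda\mathrm{Sz}_\delta(K_\lambda)\le\omega^\beta m$. Theorem 2 gives $\mathrm{Sz}_{12\delta}(T)<\omega^{\beta+1}\le\omega^\alpha$. Since $\delta$ is arbitrary, (i) follows.

**(i)$\Rightarrow$(ii).** Each $K_\lambda$ embeds in $K$ isometrically and weak\*-homeomorphically. Hence
$$\sup\nolimits_\lambda\mathrm{Sz}_\varepsilon(K_\lambda)\le\mathrm{Sz}_\varepsilon(K)\le\omega^\alpha .$$
By compactness, $\mathrm{Sz}_\varepsilon(K)$ is not a limit ordinal. So the last inequality is strict.

**Formula (2).** The summands are Asplund, so (ii) holds for all sufficiently large $\alpha$. Thus $\mathrm{Sz}(T)<\infty$. Also, (ii) fails for $\alpha=0$. By the equivalence just proved, it remains to show that $\mathrm{Sz}(K)=\omega^\alpha$ for some $\alpha>0$ when $T$ is not compact. This is well known (see [7] and [4, Proposition 2.1]), and we include the usual argument.

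If $\mathrm{Sz}(K)=1$, then by weak\*-compactness $K$ is covered, for each $\varepsilon>0$, by finitely many sets of diameter at most $\varepsilon$. Then $T^*$ is compact, and so is $T$ by Schauder's theorem. Hence $\mathrm{Sz}(K)>1$.

Let $\xi<\mathrm{Sz}(K)$, and choose $\varepsilon>0$ and $v\in s_\varepsilon^\xi K$. For each $u\in K$, convexity gives $\frac12(K+u)\subseteq K$, so $\frac12(v+u)\in s^\xi_{\varepsilon/2}K$ by (1). Thus $\frac12(v+K)\subseteq s^\xi_{\varepsilon/2}K$. Applying $s^\xi_{\varepsilon/2}$ to this inclusion and using (1) again, we get
$$v=\tfrac12(v+v)\in s_{\varepsilon/2}^{\xi\cdot2}K .$$
So $\xi<\mathrm{Sz}(K)$ implies $\xi\cdot2<\mathrm{Sz}(K)$. In particular, $\mathrm{Sz}(K)>\omega^\beta$ implies $\mathrm{Sz}(K)\ge\sup_n\omega^\beta2^n=\omega^{\beta+1}$. Therefore $\mathrm{Sz}(K)$ is a power of $\omega$. $\square$

**Remark.** Taking each $T_\lambda$ to be an identity operator gives the version for Banach spaces [1, Theorem 2.11]. Moreover, the proof of (i)$\Leftrightarrow$(ii) applies word for word to any uniformly bounded family of nonempty weak\*-compact sets $K_\lambda$. The set formed in the same way from any nonempty subfamily embeds in $K$ and contains copies of its own summands. So we also recover Brooker's version for sets [1, Proposition 2.4], including its condition on finite subsums.
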